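# Matching Arbitrary Polygons under Translation in Near Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ and $Q$ be arbitrary polygons of total complexity $n$, with polynomially bounded integer coordinates. A translation of $Q$ maximizes the overlap with $P$ exactly when it minimizes the area of the symmetric difference. We approximate this minimum within a constant factor in $n\log^{O(1)}n$ time. The same holds for polyhedra in any fixed dimension.

In the plane, every factor $c>1$ is achievable in $O(n^{1+\rho})$ time, for any $\rho>1/(2c-1)$. This gives a truly subquadratic $(1-\varepsilon)$-approximation of the maximum overlap whenever that overlap is a constant fraction of the total area. Under SETH, the exponent cannot be bounded away from $2$ if the dependence on $1/\varepsilon$ is polynomial.

## 1. Introduction

A basic way to compare two shapes is to slide one over the other until they agree on as much area as possible. Mount et al. [MSW96] solved this problem for simple polygons in roughly $n^4$ time, which is still the best exact bound. For orthogonal polygons, Abrahamsen et al. [ABB+26] reduced the time to $O(n^3\log n)$.

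**Convex and nearly convex polygons.** For convex polygons, de Berg et al. [BCD+98] gave an $O(n\log n)$ time exact algorithm, and Chan and Hair [CH25] a linear time one. Alt et al. [AFRW98] showed that aligning the centroids of convex shapes approximates the minimum symmetric difference within a constant factor. Har-Peled and Roy [HR17] gave a linear time $(1-\varepsilon)$-approximation of the maximum overlap for polygons made of a constant number of convex pieces. Their goal was to close the gap between the convex case and the general one.

**Approximation for general polygons.** Cheong et al. [CEH07] find, in near quadratic time, a translation whose overlap is optimal up to an additive error of $\varepsilon$ times the smaller area. Cheng and Lam [CL13] improved the running time, which remains near quadratic. Alt et al. [ASS10] analyze a sampling algorithm whose cost depends on shape parameters of the input. An additive error says little when the shapes nearly match, as it can far exceed the optimal symmetric difference. Vigneron [Vig14] gave polynomial time schemes with multiplicative error, for both objectives, in any fixed dimension. We know of no earlier subquadratic algorithm that achieves a constant factor for the symmetric difference of general polygons.

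**Lower bounds.** The exact problem is 3SUM-hard [BH01], and further reductions from $k$-SUM appear in [ABB+26]. The 3SUM hypothesis has since been refuted [AV26].

## Our results

We show that near linear time does not require convexity. Let $\delta$ be the minimum volume of the symmetric difference over all translations, and suppose the coordinates are integers in $[0,U]$.

- **(A) A constant factor in near linear time** (Theorem 5.1). In any fixed dimension, and for any fixed $k$, we get an $O(2^k)$-approximation of $\delta$ in $n\log^{O(1)}U+U^{O(1/k)}$ time. For $U=n^{O(1)}$, this gives a constant factor in $n\log^{O(1)}n$ time.
- **(B) Every factor in subquadratic time** (Theorem 6.2). In the plane, we get a $c$-approximation in $n^{1+\rho}\log^{O(1)}U$ time, for any fixed $c>1$ and $\rho>1/(2c-1)$. We also get a $(1+\varepsilon)$-approximation in $n^2(\varepsilon^{-1}\log U)^{O(1)}$ time.
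- **(C) A matching lower bound** (Theorem B.1). Under SETH, no planar approximation scheme runs in $n^{2-\Omega(1)}\varepsilon^{-O(1)}$ time, even with additive error.

A $c$-approximation of $\delta$ loses at most $(c-1)\delta/2$ in overlap. So for polygons of comparable area, (B) improves on [CEH07, CL13] in both the error and the running time. Its consequence for the maximum overlap is Corollary 6.3.

The algorithms are randomized, handle translations only, and have large polylogarithmic factors. They do not give a multiplicative approximation of the overlap when it is a vanishing fraction of the areas.

**Approach.** As in the phase correlation heuristic [KH75], we work with frequencies. There are four steps.

1. We sample a frequency from the power spectrum of the difference of two polygons, in near linear time. This combines the gate-by-gate method of Bravyi et al. [BGL22] for simulating quantum circuits with Barvinok's lattice point algorithm [Bar94].
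2. We replace the objective by a sum of polylogarithmically many cosines, and refine the sampling distribution whenever this sum misleads us. A subset-sum argument bounds the number of refinements. Such arguments have been used to sparsify Cayley graphs [BKLM25].
3. For (A), we approximately minimize a sum of cosines over a finite group, in time that is a small power of the group's order. This is a worst-case variant of the collision method of Blum et al. [BKW03]. See [KF15] for related lattice algorithms, and [AR05] for the idea of sampling characters to approximate a periodic Gaussian.
4. For (B), we use a ridgelet decomposition [Can99] to find two sets of $O(n)$ vectors whose sumset contains a nearly optimal translation. What remains is a closest pair problem.

**Why not sample points?** The natural approach samples points of $P$ and looks for a translation of $Q$ covering many of them. This cannot see a symmetric difference much smaller than the areas. It also leads to an arrangement of quadratic complexity. A frequency sample has an advantage here: its dependence on the translation is a single character, which factors over sums of vectors.

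**Paper organization.** Section 2 sets up the problem and Section 3 builds the tools. Section 4 reduces the problem to minimizing short sums of cosines. Sections 5 and 6 prove (A) and (B). Appendix A contains a deferred proof, and Appendix B proves (C).

## 2. Preliminaries

Fix the dimension $d\ge2$. The input sets $P,Q\subseteq[0,U]^d$ are unions of interior disjoint $d$-simplices with integer vertices, $n$ simplices in total. In particular, $n=O(U^d)$. Polygons, possibly with holes, are brought to this form by triangulation.

For a function $F$, write $F_t(x)=F(x-t)$. Let $f$ and $g$ be the indicator functions of $P$ and $Q$, and let $V=\operatorname{vol}P+\operatorname{vol}Q$. Norms and inner products of functions are those of $L_2$. The overlap and the volume of the symmetric difference are
$$\mu(t)=\langle f,g_t\rangle,\qquad D(t)=\|f-g_t\|^2=V-2\mu(t).$$

**Problem 2.1.** Given $c\geq1$, find $t$ with $D(t)\le c\delta$, where $\delta=\min_tD(t)$.

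Every $t$ with $D(t)<V$ lies in $[-U,U]^d$. This includes an optimal translation, which we denote by $t^*$.

**Conventions.** We use a real RAM with the elementary functions, uniform random numbers, and rounding of numbers of magnitude $U^{O(1)}$. Running times are in expectation. The exponents in $U^{O(1)}$ depend only on $d$. By increasing $U$, we may assume that it exceeds any given constant, and that the accuracy parameter satisfies $1/U\le\varepsilon\le1/2$. The notation $\tilde O$ hides factors of $(\varepsilon^{-1}\log U)^{O(1)}$.

**Fourier transform.** Let $e(z)=\exp(2\pi iz)$ and $\hat F(\xi)=\int F(x)e(-\xi\cdot x)\,dx$. The transform of a simplex has a closed form. So for almost every $\xi$, one can evaluate $\hat f(\xi)$ and $\hat g(\xi)$ in $O(n)$ time. By Plancherel's theorem,
$$D(t)=\int a_t(\xi)^2\,d\xi,\qquad\text{where}\quad a_t(\xi)=\bigl|\hat f(\xi)-e(-\xi\cdot t)\hat g(\xi)\bigr|.\tag{1}$$

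**Lattice points.** We use the following theorem of Barvinok.

**Theorem 2.2** ([Bar94, BP99]). *Given a rational polytope $\Pi$ in fixed dimension, one can in polynomial time write $\sum_{j\in\Pi\text{ integral}}z^j$ as a sum of terms $\pm z^{v}/\prod_l(1-z^{u_l})$. Here $v$ and the $u_l$ are integer vectors, and $u_l\ne0$.*

We evaluate this expression only at points $z=(e(\omega_1),e(\omega_2),\dots)$ where $\omega$ has a density, so almost surely no denominator vanishes. Our polytopes have integer facet normals. Their real right-hand sides can therefore be rounded down without changing the set of integer points.

**Lemma 2.3.**

1. *The functions $D(s)$, $\|f-f_s\|^2$ and $\|g-g_s\|^2$ are $U^{O(1)}$-Lipschitz in $s$.*
2. *For every positive integer $J$, we have $\|f-f_{Js}\|^2\le J\|f-f_s\|^2$.*
3. *In $O(n)$ time one can, almost surely, either find $t$ with $D(t)=0$, or conclude that $\delta\ge\delta_0$, for a fixed $\delta_0=U^{-O(1)}$.*

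*Proof.* Moving a simplex by $s$ changes it by a set of volume $O(U^{d-1}|s|)$. The triangle inequality for the volume of the symmetric difference now gives the first two claims.

If $P$ and $Q$ have different volumes, then $\delta\ge1/d!$. Otherwise, let $t_c$ be the translation that aligns their centroids. We have
$$\operatorname{vol}(P)\,|t_c-t^*|=\Bigl|\int x\,(f-g_{t^*})\,dx\Bigr|=O(U\delta),$$
so $D(t_c)\le U^{O(1)}\delta$. The vector $t_c$ is rational, with denominators $U^{O(1)}$. If $D(t_c)>0$, the symmetric difference contains a cell of the arrangement of the facet hyperplanes. It therefore contains a $d$-simplex whose vertices have denominators $U^{O(1)}$, and so $D(t_c)\ge U^{-O(1)}$.

To decide whether $D(t_c)=0$, evaluate $a_{t_c}$ at a random point. This suffices because $a_{t_c}$ is the modulus of an analytic function. ∎

From now on, assume $\delta\ge\delta_0$. Fix $h_0=U^{-O(1)}$ so small that moving $t$ by at most $dh_0$ changes $D(t)$ by at most $\varepsilon\delta_0$.

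## 3. Building blocks

Call $F=\mathbf 1_X-\mathbf 1_Y$ **admissible** if $\|F\|^2\ge U^{-O(1)}$, and each of $X,Y$ is either empty or a translate of $P$ or $Q$ by a vector of length $U^{O(1)}$. A sample has **error** $\tau$ if its law is within total variation distance $\tau$ of the stated law. We always have $\tau\ge U^{-O(1)}$.

### 3.1. Sampling a frequency

The first lemma is a standard use of hashing, and is proved in Appendix A.

**Lemma 3.1.** *Let $F$ be admissible. In $n(\tau^{-1}\log U)^{O(1)}$ time one can estimate $\|F\|^2$ within a factor of $1\pm\tau$, with probability at least $1-\tau$. In the same time one can sample from the density $F^2/\|F\|^2$ with error $\tau$. The sample has a density.*

**Lemma 3.2.** *Let $F$ be admissible. In $n(\tau^{-1}\log U)^{O(1)}$ time one can sample from the density $|\hat F|^2/\|F\|^2$ with error $\tau$. The output has length $U^{O(1)}$.*

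*Proof.* For $h>0$, let
$$Z_h(x,\xi)=\sum_{y\in x+h\mathbb Z^d}F(y)e(-\xi\cdot y),\qquad w_h(x,\xi)=\frac{h^d\,|Z_h(x,\xi)|^2}{\|F\|^2}.$$
The function $w_h$ has period $h$ in each coordinate of $x$, and period $1/h$ in each coordinate of $\xi$. As a function of $x$, $Z_h$ has Fourier coefficients $h^{-d}\hat F(\xi+j/h)$, for $j\in\mathbb Z^d$. By Parseval's identity,
$$\int_{[0,h)^d}w_h(x,\xi)\,dx=\frac1{\|F\|^2}\sum_{j}|\hat F(\xi+j/h)|^2 .$$
Thus $w_h$ is a probability density on a product of two tori. Its $\xi$-marginal is the desired law, reduced modulo $1/h$.

Start with $h=U^{O(1)}$ larger than the diameter of the support of $F$. Then $Z_h$ has at most one nonzero term. So we can sample $w_h$ by taking $x$ from Lemma 3.1 and an independent uniform $\xi$.

We now turn a sample of $w_h$ into a sample of $w_{h/2}$. Splitting the finer lattice into cosets gives, for $j\in\{0,1\}^d$,
$$Z_{h/2}(x,\xi+j/h)=e(-j\cdot x/h)\sum_{m\in\{0,1\}^d}(-1)^{j\cdot m}Z_h(x+mh/2,\xi).$$
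The matrix $2^{-d/2}\bigl((-1)^{j\cdot m}\bigr)$ is orthogonal, so
$$\sum_{j\in\{0,1\}^d}w_{h/2}(x,\xi+j/h)=\sum_{m\in\{0,1\}^d}w_h(x+mh/2,\xi).$$
In words, the pair $(x\bmod h/2,\ \xi\bmod 1/h)$ has the same law under $w_h$ and under $w_{h/2}$. It therefore suffices to keep $x$, choose $j$ with probability proportional to $|Z_{h/2}(x,\xi+j/h)|^2$, and replace $\xi$ by $\xi+j/h$. If all these weights vanish, choose $j$ arbitrarily.

This step does not increase the error. It needs $2^d$ values of $Z_{h/2}$, and each value takes $O(n)$ applications of Theorem 2.2.

It remains to decide when to stop. By Lemma 2.3,
$$\int4\sin^2(\pi\xi\cdot s)\,|\hat F(\xi)|^2\,d\xi=\|F-F_s\|^2\le U^{O(1)}|s|.$$
Average this over $s$ in a segment of length $1/R$ from the origin along the $i$th axis. The average of $4\sin^2(\pi\xi\cdot s)$ is at least $1$ when $|\xi_i|\ge R$. So the desired law gives mass at most $U^{O(1)}/R$ to the complement of $(-R,R)^d$.

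Choose $R=U^{O(1)}$ to make this mass at most $\tau/2$, and use Lemma 3.1 with error $\tau/2$. After $O(\log U)$ steps we have $1/h\ge2R$. Output the representative of $\xi$ closest to the origin. ∎

### 3.2. Minimizing a sum of cosines

**Lemma 3.3.** *Fix $k\ge1$. Let $q=2^{km}$ and $I=q^{d/k}\ge32$. Consider a function*
$$C(y)=\sum_{j=1}^K\bigl|\alpha_j-\beta_j\,e(-\zeta_j\cdot y/q)\bigr|^2,\qquad y\in\mathbb Z_q^d,$$
*with $\alpha_j,\beta_j\in\mathbb C$ and $\zeta_j\in\mathbb Z_q^d$. Given $r>0$ with $\min C\le r$, one can find $y$ with $C(y)\le2^{k+2}r$, with probability at least $1/2$, in $O(KI^6)$ time.*

*Proof.* Write $C=C_0+\sum_jw_j(1-\cos\theta_j)$, where
$$C_0=\sum_j(|\alpha_j|-|\beta_j|)^2,\qquad w_j=2|\alpha_j\beta_j|,\qquad\theta_j=2\pi\zeta_j\cdot y/q+\varphi_j$$
for suitable phases $\varphi_j$. We may assume $C_0\le r$. Set
$$\lambda=2^{-k}(\ln I)/r,\qquad H_0(y)=\exp\bigl(-\lambda(C(y)-C_0)\bigr).$$

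A *term* is a function $z\,e(\zeta\cdot y/q)$ with $|z|\le1$, and $\zeta$ is its frequency. Let $N_j$ be the difference of two independent Poisson variables of mean $\lambda w_j/2$. Such variables can be generated in constant expected time [Dev86, Chapter X]. We have $\mathbb E\exp(iN_j\theta)=\exp(-\lambda w_j(1-\cos\theta))$. So $H_0$ is the expectation of the random term $\exp(i\sum_jN_j\theta_j)$.

*Construction.* We build functions $H_0,G_0,H_1,G_1,\dots,H_k,G_k$. Each $H_i$ is the expectation of a random term whose frequency is divisible by $2^{mi}$. The function $G_i$ is the average of $L$ independent copies of this term. By Hoeffding's inequality and a union bound, $L=O(\eta^{-2}\log q)$ ensures that, with probability at least $1/2$,
$$|G_i(y)-H_i(y)|\le\eta\qquad\text{for all }i\text{ and }y.$$
Assume this holds. The value of $\eta$ is chosen below.

Given $G_i$ with $i<k$, sort its terms into $I$ buckets according to their frequency modulo $2^{m(i+1)}$. Let $\nu_b$ be the fraction of the terms that lie in bucket $b$. Let $G_{i,b}$ be their contribution to $G_i$. Define
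$$H_{i+1}=\sum_b\frac{|G_{i,b}|^2}{\nu_b+1/I}.$$
This is the expectation of the following random term. Choose bucket $b$ with probability $\nu_b^2/(\nu_b+1/I)$, and return the zero term with the leftover probability. Pick two independent uniform terms from the chosen bucket, and multiply the first by the conjugate of the second. The resulting frequency is divisible by $2^{m(i+1)}$, as required.

Let $S_i=2^{m(k-i-1)}\{0,\dots,2^m-1\}^d$, a set of size $I$. We claim that for all $y$,
$$\tfrac12|G_i(y)|^2\le H_{i+1}(y)\le I\max_{s\in S_i}|G_i(y+s)|^2.\tag{2}$$
The left inequality is Cauchy–Schwarz, since $\sum_b(\nu_b+1/I)=2$. For the right one, note that a shift by $s\in S_i$ multiplies each $G_{i,b}$ by a character of $s$, and that these characters are orthogonal on $S_i$. So $\sum_b|G_{i,b}(y)|^2$ is the average of $|G_i(y+s)|^2$ over $s\in S_i$. Finally, $H_{i+1}\le I\sum_b|G_{i,b}|^2$.

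*Search.* Let $y_k=0$. For $i=k-1,\dots,0$, let $y_i$ maximize $|G_i|$ over $y_{i+1}+S_i$. Return $y_0$.

*Analysis.* Put
$$\gamma=I^{-2^{-k}},\qquad\gamma_i=4(\gamma/8)^{2^i},\qquad\eta=\gamma_k/(16I).$$
Note that $\gamma_{i+1}=\gamma_i^2/4$. A minimizer $y^*$ of $C$ has $H_0(y^*)\ge\gamma=2\gamma_0$. If $H_i(y^*)\ge2\gamma_i$, then $|G_i(y^*)|\ge\gamma_i$, and (2) gives $H_{i+1}(y^*)\ge2\gamma_{i+1}$. Hence $|G_k(y^*)|\ge\gamma_k$. All frequencies of $G_k$ are zero, so $G_k$ is constant and $|G_k(y_k)|\ge\gamma_k$.

Going back down, we claim that $|G_i(y_i)|\ge\gamma_i/(8I)$. If this holds for $i+1$, then $H_{i+1}(y_{i+1})\ge\gamma_{i+1}/(16I)$. By (2),
$$|G_i(y_i)|^2\ge\frac{\gamma_{i+1}}{16I^2}=\Bigl(\frac{\gamma_i}{8I}\Bigr)^2,$$
which proves the claim. Therefore $H_0(y_0)\ge\gamma/(32I)\ge\gamma/I^2$. Taking logarithms,
$$C(y_0)\le C_0+(1+2^{k+1})r\le2^{k+2}r.$$

Since $k$ is fixed, $\eta=\Theta(I^{-2})$ and $L=O(I^5)$. The running time is $O(KL+IL)$. ∎

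### 3.3. Differences of the Radon transform

This tool is needed only in Section 6. Let $F$ and $G$ be signed sums of $O(n)$ indicator functions of simplices. For a unit vector $\theta$, let $R_\theta F(b)$ be the integral of $F$ over the hyperplane $\theta\cdot x=b$. For almost every $\theta$, this is a piecewise polynomial in $b$ of degree less than $d$. Its breakpoints are among the values $\theta\cdot v$ for the vertices $v$, and it can be computed in $O(n\log n)$ time by sorting them.

For $\ell>0$, consider the $d$th difference
$$W_F(\theta,\ell,b)=\sum_{j=0}^d(-1)^j\binom dj R_\theta F(b+j\ell).$$
*It vanishes unless some vertex $v$ has $\theta\cdot v\in[b,b+d\ell]$.* Define
$$\kappa=\int_0^\infty(2\sin\pi z)^{2d}z^{-d}\,dz<\infty,\qquad d\nu=\frac{d\theta\,d\ell\,db}{2\kappa\ell^d}.$$

**Lemma 3.4.** *We have $\int W_FW_G\,d\nu=\langle F,G\rangle$. Moreover, the following procedure samples $(\theta,\ell,b)$ from the law $W_F^2\,d\nu/\|F\|^2$.*

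1. *Draw $\xi$ with density $|\hat F|^2/\|F\|^2$.*
2. *Independently, draw $z>0$ with density $(2\sin\pi z)^{2d}/(\kappa z^d)$.*
3. *Set $\theta=\xi/|\xi|$ and $\ell=z/|\xi|$, and draw $b$ with density proportional to $W_F(\theta,\ell,b)^2$.*

*Given $\xi$, the procedure takes $O(n\log n)$ time.*

*Proof.* The Fourier transform of $R_\theta F$ at $\rho\in\mathbb R$ is $\hat F(\rho\theta)$. Hence
$$\int W_FW_G\,db=\int_{\mathbb R}(2\sin\pi\rho\ell)^{2d}\,\hat F(\rho\theta)\overline{\hat G(\rho\theta)}\,d\rho .\tag{3}$$
Integrating against $d\ell/\ell^d$ replaces the sine factor by $\kappa|\rho|^{d-1}$. Integrating over $\theta$ then gives $2\kappa\langle F,G\rangle$, by polar coordinates. The case $F=G$ and Cauchy–Schwarz justify changing the order of integration.

Again by polar coordinates, the pair $(\theta,\ell)$ produced by the procedure has density
$$\frac1{\kappa\ell^d\|F\|^2}\int_0^\infty(2\sin\pi\rho\ell)^{2d}|\hat F(\rho\theta)|^2\,d\rho .$$
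Since $|\hat F|$ is even, (3) shows that this is the required marginal.

To draw $b$, choose one of the $O(n)$ polynomial pieces of $W_F^2$ according to its integral, and use rejection sampling within it. Rejection sampling also produces $z$. ∎

## 4. Approximating the symmetric difference function

Throughout this section, $\mathcal T\subseteq h_0\mathbb Z^d$ is a set of translations of length $U^{O(1)}$. The translation $t^\circ\in\mathcal T$ is fixed, but unknown to the algorithm.

**Definition 4.1.** A **sketch** is a function
$$E(t)=\sum_{j=1}^K\bigl|\alpha_j-\beta_j\,e(-\xi_j\cdot t)\bigr|^2,$$
with $K=\tilde O(1)$ and $\sum_j|\beta_j|^2\le U^{d+1}$. A **$c$-solver** receives a sketch $E$ and a number $r\in[\delta_0,U^{O(1)}]$. It returns either nothing, or some $t\in\mathcal T$ with $E(t)\le cr$. If $E(t^\circ)\le r$, it must return a translation with probability at least $1/2$.

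We obtain sketches from (1) by importance sampling. For $t\in\mathcal T$, let $p_t=a_t^2/D(t)$. This is a probability density, and Lemma 3.2 can sample it. For a parameter $\Lambda$, say that $t$ is **covered** by a list $T$ of translations if $p_t\le\Lambda\sum_{t'\in T}p_{t'}$ everywhere.

**Lemma 4.2.** *There are $\Lambda=O(\log^3U)$ and $m_0=O(\log^2U)$ such that, in any sequence of elements of $\mathcal T$, at most $m_0$ elements are not covered by their predecessors.*

*Proof.* Group the uncovered elements into $O(\log U)$ classes, so that $D$ varies by a factor of at most $2$ within each class. Suppose a class contains $t_0,\dots,t_m$, in this order, and let $s_i=t_i-t_0$.

The $2^m$ subset sums of $s_1,\dots,s_m$ take at most $(mU^{O(1)})^d$ values. So for a suitable $m=O(\log U)$, two of them coincide. Cancel the common summands and isolate the largest index. This gives, for some $i\ge1$,
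$$s_i=\sum_{1\le j<i}\sigma_js_j,\qquad\sigma_j\in\{-1,0,1\}.$$

Let $b_s(\xi)=|1-e(\xi\cdot s)|\,|\hat g(\xi)|$. This function is even and subadditive in $s$. The triangle inequality gives $|a_t-a_{t'}|\le b_{t-t'}\le a_t+a_{t'}$. Therefore, pointwise,
$$a_{t_i}\le a_{t_0}+b_{s_i}\le a_{t_0}+\sum_{1\le j<i}(a_{t_j}+a_{t_0})\le m\sum_{0\le j<i}a_{t_j}.$$
Squaring and normalizing gives $p_{t_i}\le2m^3\sum_{j<i}p_{t_j}$. With $\Lambda=2m^3$, this says that $t_i$ is covered, a contradiction. So each class has at most $m$ elements. ∎

**Algorithm 4.3.** For every $r=(1+\varepsilon)^i\delta_0\le4V$, start with an empty list $T$. Perform $\Theta(m_0/\varepsilon)$ rounds of the following steps, stopping early if $|T|=m_0+1$.

1. Draw $K=\Theta(\Lambda m_0\varepsilon^{-2}\log U)$ independent frequencies $\xi_j$ from
$$p=\frac1{|T|+1}\Bigl(\frac{|\hat g|^2}{\operatorname{vol}Q}+\sum_{t\in T}p_t\Bigr).$$
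2. Let $\tilde p$ be $p$ with each normalizer $D(t)$ replaced by its estimate. Form
$$E(t)=\frac1K\sum_{j=1}^K\frac{a_t(\xi_j)^2}{\tilde p(\xi_j)}.$$
3. Call the solver on $E$ and $r$. If it returns $t$, append $t$ to $T$ and estimate $D(t)$ by Lemma 3.1.

Output the translation with the smallest estimate, over all values of $r$.

**Lemma 4.4.** *Given a $c$-solver, Algorithm 4.3 finds $t$ with $D(t)\le(1+O(\varepsilon))\,c\,D(t^\circ)$, with probability at least $3/4$. It uses $\tilde O(n)$ time and $\tilde O(1)$ calls to the solver.*

*Proof.* The algorithm makes $\tilde O(1)$ calls to Lemmas 3.1 and 3.2, and this number does not depend on $\tau$. Take $\tau\le\varepsilon$ to be a small fraction of the inverse of this number. At a cost of $1/20$ in probability, we may then assume that all samples are exact, and that all estimates are within a factor of $1\pm\varepsilon$.

The function $E$ is a sketch, with $\alpha_j=\hat f(\xi_j)/\sqrt{K\tilde p(\xi_j)}$ and $\beta_j=\hat g(\xi_j)/\sqrt{K\tilde p(\xi_j)}$. Indeed, the first summand of $p$ ensures that $\sum_j|\beta_j|^2\le(|T|+1)\operatorname{vol}Q\le U^{d+1}$. Computing these coefficients takes $\tilde O(n)$ time.

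Let $E^*$ be defined like $E$, with $p$ in place of $\tilde p$. Then $(1-\varepsilon)E^*\le E\le(1+\varepsilon)E^*$. Also, $\mathbb E\,E^*(t)=D(t)$ for every $t$, since $p>0$ almost everywhere.

Consider the run in which $(1+\varepsilon)^2D(t^\circ)\le r<(1+\varepsilon)^3D(t^\circ)$. By Markov's inequality, each round has $E(t^\circ)\le r$ with probability at least $\varepsilon/2$, whatever happened earlier. So, with probability at least $9/10$, the list reaches length $m_0+1$. By Lemma 4.2, some translation $t$ was then covered by $T$ at the time it was returned.

Now fix a round, and any $t\in\mathcal T$ that is covered by the current list. The ratio $E^*(t)/D(t)$ is the average of the $K$ independent variables $p_t(\xi_j)/p(\xi_j)$. They have mean $1$ and lie in $[0,\Lambda(m_0+1)]$. By Chernoff's inequality,
$$\Pr\bigl[E^*(t)<(1-\varepsilon)D(t)\bigr]\le\exp\Bigl(-\frac{\varepsilon^2K}{2\Lambda(m_0+1)}\Bigr).$$
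Since $|\mathcal T|\le U^{O(1)}$, a union bound excludes this event for all rounds and all covered $t$, with probability at least $9/10$.

The covered translation that was returned thus satisfies $(1-\varepsilon)^2D(t)\le E(t)\le cr$. Choosing the smallest estimate loses another factor of $1+O(\varepsilon)$. ∎

## 5. A constant factor in near linear time

Fix $k$, and let $\varepsilon$ be a small constant. Let $\mathcal T=\{t\in h_0\mathbb Z^d:|t|\le U^2\}$, and let $t^\circ$ be the grid point nearest to $t^*$. Then $D(t^\circ)\le(1+\varepsilon)\delta$.

**The algorithm.** We run Algorithm 4.3 with the following solver. Let $q=2^{km}$ be a sufficiently large modulus, specified below. Identify $y\in\mathbb Z_q^d$ with its representative in $[-q/2,q/2)^d$, and with the translation $t=h_0y$.

Given $E$ and $r$, round each $qh_0\xi_j$ to the nearest integer vector $\zeta_j$. Let $E'(y)$ be the sketch with $e(-\xi_j\cdot t)$ replaced by $e(-\zeta_j\cdot y/q)$. To keep the solution near the origin, add a penalty:
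$$C(y)=E'(y)+\frac{r}{160\,d}\Bigl(\frac{qh_0}{U}\Bigr)^2\sum_{i=1}^d|1-e(-y_i/q)|^2 .$$
Apply Lemma 3.3 to $C$ with threshold $5r$. Return the resulting $t$ if it lies in $\mathcal T$ and has $E(t)\le2^{k+5}r$.

**Analysis: quality of approximation.** By the triangle inequality in $\mathbb C^K$,
$$\bigl|\sqrt{E'(y)}-\sqrt{E(t)}\bigr|\le\Bigl(\sum_j|\beta_j|^2\Bigr)^{1/2}\frac{\pi\sqrt d\,|y|}{q}.$$
We can therefore choose $q\le2^kU^{O(1)}$ so that all of $\mathcal T$ is represented, and the right side is at most $\sqrt{\delta_0}\le\sqrt r$ on $\mathcal T$.

For $|x|\le1/2$ we have $16x^2\le|1-e(x)|^2\le40x^2$. So the penalty lies between $r|t|^2/(10dU^2)$ and $r|t|^2/(4dU^2)$.

Suppose $E(t^\circ)\le r$. Then $C(t^\circ/h_0)\le4r+r$. With probability at least $1/2$, Lemma 3.3 returns $y$ with $C(y)\le20\cdot2^kr$. The penalty forces $|t|^2\le200\,d\,2^kU^2\le U^4$, so $t\in\mathcal T$. Consequently,
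$$E(t)\le\bigl(\sqrt{20\cdot2^k}+1\bigr)^2r\le2^{k+5}r.$$
We thus have a $2^{k+5}$-solver, and Lemma 4.4 applies.

**Analysis: running time.** We have $I=q^{d/k}=O(U^{O(1/k)})$, so each call to the solver takes $\tilde O(U^{O(1/k)})$ time. The rest of the algorithm takes $\tilde O(n)$ time.

**The result.**

**Theorem 5.1.** *Fix $d\ge2$ and $k\ge1$. Let $P,Q\subseteq[0,U]^d$ be arbitrary polyhedra, given as unions of interior disjoint simplices with integer vertices, $n$ in total. With probability at least $2/3$, one can find a translation $t$ with $D(t)\le2^{k+6}\delta$, in time*
$$O\bigl(n\log^{O(1)}U+U^{O(1/k)}\bigr).$$
*The constants in the exponents depend only on $d$. In particular, if $U=n^{O(1)}$, then the minimum symmetric difference can be approximated within a constant factor in $n\log^{O(1)}n$ time.*

## 6. Approximation factors close to one

### 6.1. Snapping a translation to one of few hyperplanes

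The next lemma finds $O(n)$ parallel hyperplanes. A given translation, unknown to the algorithm, can be slid onto one of them at almost no cost.

**Lemma 6.1.** *Given a unit vector $u$, one can compute in $\tilde O(n)$ time a random unit vector $\theta$ and a random set $X$ of $O(n)$ real numbers, with the following property. Fix any $t$ with $(1+\varepsilon)D(t)<V$. Then, with probability $\Omega(\varepsilon^6/\log U)$, we have $|\theta\cdot u|\ge U^{-O(1)}$, and there is $t'\in t+\mathbb Ru$ with*
$$\theta\cdot t'\in X\qquad\text{and}\qquad D(t')\le(1+\varepsilon)D(t).$$

*Proof.* Let $J=\Theta(\varepsilon^{-2})$ be a large enough integer, and let $M=2dJ^2+1$. The procedure is as follows.

1. Pick a random power of two $\lambda$ between $U^{-O(1)}$ and $O(U)$, and a uniform $\sigma\in[0,\lambda]$. Set $s=\sigma u$ and $F=f-f_s$.
2. Sample $\xi,z,\theta,\ell,b$ for $F$ as in Lemma 3.4, using Lemma 3.2 with error $\varepsilon^2/36$.
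3. Pick a uniform $\omega\in[-M-1,M+1]$. Output $\theta$ and
$$X=\{\,b-\theta\cdot v+\omega\lambda(\theta\cdot u)\;:\;v\text{ a vertex of a simplex of }Q\,\}.$$

*The right scale.* Call a step $\sigma>0$ *costly* if
$$D(t+\sigma u)+D(t-\sigma u)>2(1+\varepsilon)D(t).$$
By Lemma 2.3, no step below some $U^{-O(1)}$ is costly. Every step above $2\sqrt d\,U$ is costly, since the left side is then $2V$.

So there is a smallest power of two $\lambda$ for which at least half of $[0,\lambda]$ is costly, and it lies in the range of step 1. By minimality, more than half of $[0,\lambda/2]$ is not costly. Hence the set
$$\Sigma=\{\sigma'\in[-\lambda,\lambda]:D(t+\sigma'u)\le(1+\varepsilon)D(t)\}$$
has measure at least $\lambda/4$. With probability $\Omega(1/\log U)$, step 1 picks this $\lambda$ and a costly $\sigma$. Condition on this event.

*A costly step gives correlation.* Let $G=g_t-g_{t+s}$. Then
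$$\langle F,G\rangle=2\mu(t)-\mu(t+s)-\mu(t-s)>\varepsilon D(t).$$
Also, $F-G=(f-g_t)-(f-g_t)_s$, so $\|F-G\|^2\le4D(t)$. Therefore
$$\|F\|^2+\|G\|^2=2\langle F,G\rangle+\|F-G\|^2\le(6/\varepsilon)\langle F,G\rangle.$$
This implies that $\langle F,G\rangle\ge(\varepsilon/3)\|F\|\|G\|$. It also gives $\|F\|^2\ge\langle F,G\rangle^2/\|G\|^2\ge\varepsilon^2\delta_0/6$, so $F$ is admissible.

Assume for now that $\xi$ is sampled exactly. By Lemma 3.4 and Cauchy–Schwarz,
$$\Pr\bigl[W_G(\theta,\ell,b)\ne0\bigr]=\frac1{\|F\|^2}\int_{W_G\ne0}W_F^2\,d\nu\ge\frac{\langle F,G\rangle^2}{\|F\|^2\|G\|^2}\ge\frac{\varepsilon^2}9 .$$

*The sampled scale is small.* For $|x|\le1/(2J)$ we have $|\sin\pi x|\le\frac{\pi}{2J}|\sin\pi Jx|$. Together with Lemma 2.3, this gives
$$\int_{|\xi\cdot s|\le1/(2J)}|\hat F|^2\le\frac{\pi^2}{4J^2}\|f-f_{Js}\|^2\le\frac{\pi^2}{4J}\|F\|^2 .$$
Moreover, $\Pr[z>J]=O(1/J)$. For large enough $J=\Theta(\varepsilon^{-2})$, these two exceptional events have total probability at most $\varepsilon^2/18$.

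Accounting for the sampling error, with probability at least $\varepsilon^2/36$ we have all of
$$W_G(\theta,\ell,b)\ne0,\qquad|\xi\cdot s|>1/(2J),\qquad z\le J.$$
In this case $\ell=z/|\xi|\le2J^2|\theta\cdot s|$. Also $|\theta\cdot u|=|\xi\cdot s|/(\sigma|\xi|)\ge U^{-O(1)}$.

*Snapping.* The vertices of the simplices of $G$ are the points $v+t$ and $v+t+s$, for the vertices $v$ of the simplices of $Q$. Since $W_G(\theta,\ell,b)\ne0$, some $v$ satisfies
$$|b-\theta\cdot v-\theta\cdot t|\le d\ell+|\theta\cdot s|\le M\lambda|\theta\cdot u|.$$
Define $\sigma'$ by $\theta\cdot(t+\sigma'u)=b-\theta\cdot v+\omega\lambda(\theta\cdot u)$. Over the choice of $\omega$, the value $\sigma'$ is uniform on an interval of length $2(M+1)\lambda$ that contains $[-\lambda,\lambda]$. So $\sigma'\in\Sigma$ with probability at least $1/(8M+8)=\Omega(\varepsilon^4)$. In that case, take $t'=t+\sigma'u$. ∎

### 6.2. Reduction to closest pair

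**The algorithm.** For $i=1,\dots,d$, choose a unit vector $u_i$ orthogonal to $\theta_1,\dots,\theta_{i-1}$. Apply Lemma 6.1 to it, obtaining $\theta_i$ and $X_i$. Abandon the attempt if some $|\theta_i\cdot u_i|$ is below the bound of the lemma.

Otherwise $|\det(\theta_1,\dots,\theta_d)|\ge\prod_i|\theta_i\cdot u_i|\ge U^{-O(1)}$. So the dual basis $w_1,\dots,w_d$ consists of vectors of length $U^{O(1)}$. Discard the elements of $X_i$ of absolute value above $\sqrt d\,U$, and form the sumsets
$$A=\sum_{i\le\lceil d/2\rceil}X_iw_i,\qquad B=\sum_{i>\lceil d/2\rceil}X_iw_i.$$
Round their elements to $h_0\mathbb Z^d$. Run Algorithm 4.3 with $\mathcal T=A+B$, using one of the two solvers below.

Repeat all this $\Theta\bigl((\varepsilon^{-6}\log U)^d\bigr)$ times. Output the best translation found, according to the estimates of Lemma 3.1, or an arbitrary one if none was found.

For a sketch $E$, and for $a\in A$ and $b\in B$, we have
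$$E(a+b)=\sum_{j=1}^K\bigl|\alpha_j\,e(\xi_j\cdot a)-\beta_j\,e(-\xi_j\cdot b)\bigr|^2 .$$
This is the squared distance between a point of $\mathbb R^{2K}$ that depends only on $a$, and one that depends only on $b$. Trying all pairs gives a $1$-solver.

For a faster solver we use the data structure of Andoni and Razenshteyn [AR15, Theorem 1.1]. Fix $c'>1$, and let $\rho'=1/(2c'-1)$. Their structure preprocesses $N$ points of $\mathbb R^{2K}$ in $O(KN^{1+\rho'+o(1)})$ time, and answers a query in $O(KN^{\rho'+o(1)})$ time. If some point is within squared distance $r$ of the query, then with probability at least $1/2$ it reports a point within squared distance $c'r$. Storing $B$ and querying every element of $A$ gives a $c'$-solver.

**Analysis: quality of approximation.** If $(1+\varepsilon)^d\delta\ge V$, then every translation is a $(1+\varepsilon)^d$-approximation. Otherwise, start with $t_0=t^*$, and apply the guarantee of Lemma 6.1 to $t_{i-1}$ in the $i$th step.

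With probability $\Omega\bigl((\varepsilon^6/\log U)^d\bigr)$, we obtain translations $t_i\in t_{i-1}+\mathbb Ru_i$ with $\theta_i\cdot t_i\in X_i$ and $D(t_i)\le(1+\varepsilon)^i\delta$. Moving along $u_i$ preserves the inner products with $\theta_1,\dots,\theta_{i-1}$. So $\theta_i\cdot t_d\in X_i$ for every $i$. These values are not discarded, since $D(t_d)<V$ implies $|t_d|\le\sqrt d\,U$.

Thus $t_d=\sum_i(\theta_i\cdot t_d)w_i$ lies in $A+B$ before rounding. After rounding, $\mathcal T$ contains some $t^\circ$ with $D(t^\circ)\le(1+O(\varepsilon))\delta$. By Lemma 4.4 and the repetitions, a $c'$-solver yields a $(1+O(\varepsilon))c'$-approximation, with probability at least $2/3$.

**Analysis: running time.** We have $|A|=O(n^{\lceil d/2\rceil})$ and $|B|=O(n^{\lfloor d/2\rfloor})$. The first solver takes $\tilde O(n^d)$ time. The second takes $\tilde O\bigl(n^{\lceil d/2\rceil+\rho'\lfloor d/2\rfloor+o(1)}\bigr)$ time. There are $\tilde O(1)$ calls in all. To obtain a given factor $c$, take $c'$ slightly smaller than $c$, and let $\varepsilon$ be a small constant.

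**The result.**

**Theorem 6.2.** *Let $P$ and $Q$ be arbitrary polygons of total complexity $n$, with integer coordinates in $[0,U]$. With probability at least $2/3$, one can find*

1. *a translation $t$ with $D(t)\le c\delta$, in $n^{1+\rho}\log^{O(1)}U$ time, for any fixed $c>1$ and $\rho>1/(2c-1)$;*
2. *a translation $t$ with $D(t)\le(1+\varepsilon)\delta$, in $n^2(\varepsilon^{-1}\log U)^{O(1)}$ time.*

*For polyhedra in $\mathbb R^d$, the same holds with $n^{\lceil d/2\rceil+\rho\lfloor d/2\rfloor}$ in place of $n^{1+\rho}$, and $n^d$ in place of $n^2$.*

Let $\mu_{\max}=\mu(t^*)$, and note that $\mu_{\max}-\mu(t)=(D(t)-\delta)/2$. Taking $c=1+2\varepsilon/\Delta$ gives the following.

**Corollary 6.3.** *Fix $\varepsilon,\Delta>0$ and $\rho>\Delta/(\Delta+4\varepsilon)$. For polygons with $\delta\le\Delta\mu_{\max}$, one can find a translation of overlap at least $(1-\varepsilon)\mu_{\max}$ in $n^{1+\rho}\log^{O(1)}U$ time, with probability at least $2/3$.*

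The exponent can be taken below $2$ for every $\Delta$, and it tends to $1$ as the polygons become more alike.

## Appendix A. Proof of Lemma 3.1

We follow the hashing approach to counting and sampling [Sto83, JVV86]. It suffices to achieve error $O(\tau)$.

*Discretization.* Take a randomly shifted grid of spacing $h$, and associate a cube of side $h$ with each grid point. Almost surely, no grid point lies on the boundary of a simplex. The cubes that meet such a boundary have total volume at most $hU^{O(1)}$. For a suitable $h=U^{-O(1)}$, this is at most $\tau\|F\|^2$.

Let $S$ be the set of grid points where $F\ne0$. It suffices to estimate $|S|$, and to sample a nearly uniform point of $S$. We then output $h^d|S|$, and a uniform point of the sampled cube.

*Hashing.* Index the relevant grid points by vectors in $\{0,\dots,p-1\}^d$, where $p=U^{O(1)}$ is a prime larger than their number. For uniform $a\in\mathbb Z_p^d$ and $b\in\mathbb Z_p$, let
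$$S_m=\{y\in S:(a\cdot y+b)\bmod p<m\}.$$
The events $y\in S_m$ are pairwise independent, and each has probability $m/p$.

*Listing $S_m$.* Consider a box $B$ and a simplex $\Pi$. The points of $B\cap\Pi$ that pass the hash test correspond bijectively to the integer points $(y,w)$ of the polytope
$$y\in B\cap\Pi,\qquad0\le a\cdot y+b-pw\le m-1 .$$
Apply Theorem 2.2 to each simplex, and add the results with their signs in $F$. This evaluates $\sum_{y\in S_m\cap B}F(y)z^{(y,w(y))}$ at a random point $z$ of the unit torus. Almost surely, the value is zero exactly when $S_m\cap B$ is empty. By repeatedly halving boxes, we can therefore list up to $N$ points of $S_m$ in $nN\log^{O(1)}U$ time.

*Counting.* Let $N=\Theta(\tau^{-3})$. If $|S|\le N$, list all of $S$. Otherwise, try $m_i=\lfloor p/2^i\rfloor$ for $i=0,1,\dots$, and stop when $|S_{m_i}|\le N$.

The expectations $E_i=|S|m_i/p$ decrease by a factor between $2$ and $3$ at each step. By Chebyshev's inequality, with probability $1-O(\tau)$, we have $|S_{m_i}|=(1\pm\tau)E_i$ for every $i$ with $E_i\ge N/6$. The last such $i$ has $E_i<N/2$, so we stop no later than that. At the stopping index, $N/6\le E_i\le2N$, and $|S_{m_i}|\,p/m_i$ is the required estimate.

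*Sampling.* Draw a fresh hash function with this value $m=m_i$, and output a uniform element of $S_m$. The set is empty or larger than $4N$ with probability $O(1/N)$, and in that case we output an arbitrary grid point. Apart from this event, the $\ell_1$ distance to the uniform law on $S$ is at most
$$\sum_{y\in S}\Bigl|\,\mathbb E\Bigl[\mathbf 1_{y\in S_m}\Bigl(\frac1{|S_m|}-\frac1{E_i}\Bigr)\Bigr]\Bigr|\le\mathbb E\Bigl|1-\frac{|S_m|}{E_i}\Bigr|\le E_i^{-1/2}=O(\tau).\qquad∎$$

## Appendix B. There is no subquadratic fully polynomial scheme

The Strong Exponential Time Hypothesis (SETH) states that for every $\gamma>0$ there is a $k$ such that no randomized algorithm solves $k$-SAT on $N$ variables in $O(2^{(1-\gamma)N})$ time. The reduction below combines combs, as in [BH01, ABB+26], with the classical encoding of assignments by residues [SM73].

**Theorem B.1.** *Assume SETH, and let $\gamma>0$. No algorithm running in $n^{2-\gamma}\varepsilon^{-O(1)}$ time finds, for two simple polygons with integer coordinates of size $n^{O(1)}$, a translation of overlap at least $\mu_{\max}-\varepsilon V$. In particular, this time bound is impossible for a $(1-\varepsilon)$-approximation of $\mu_{\max}$, and for a $(1+\varepsilon)$-approximation of $\delta$.*

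*Proof.* Take a $k$-CNF formula with $N$ variables and $N^{O(k)}$ clauses.

*Arithmetic constraints.* Split the variables into $\lceil N/w\rceil$ blocks of size at most $w=\lceil2\log_2N\rceil$. Give each block its own prime in $(2^w,2^{w+1})$. A residue modulo this prime encodes an assignment to the block through its low-order bits.

Divide the blocks evenly between two integers $x$ and $y$, and let $R=2^{N/2+o(N)}$ be the larger of the two products of primes. Every integer pair $(x,y)$ encodes an assignment. By the Chinese remainder theorem, every assignment is encoded by some pair in $[0,R)^2$.

For clause $i$, let $\beta_i$ be the product of the $x$-primes it involves, and let $\alpha_i$ be the product of the $y$-primes. The value of $\alpha_ix+\beta_iy$ modulo $\alpha_i\beta_i$ determines both $x\bmod\beta_i$ and $y\bmod\alpha_i$. So the clause is equivalent to a constraint
$$\alpha_ix+\beta_iy\in S_i,$$
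where $S_i\subseteq\mathbb Z$ has period $\alpha_i\beta_i\le M=2^{k(w+1)}$. Add the two constraints $x+y\in\mathbb Z$ and $x+2y\in\mathbb Z$. There are $m=N^{O(k)}$ constraints in all.

Let $\eta=1/(10M)$, and suppose a real pair $(x,y)$ satisfies every constraint up to an error of $\eta$. By the two added constraints, $x$ and $y$ are within $3\eta$ and $2\eta$ of integers. Rounding them changes each linear form by at most $5M\eta=1/2$. So the rounded pair encodes a satisfying assignment.

*Combs.* Define the tooth
$$\Pi_i(z,H)=\{(x,y):0\le y\le H,\ z\le\alpha_ix+\beta_iy\le z+\eta\}.$$
Let $P_i$ be the union of the teeth $\Pi_i(j\alpha_i\beta_i,R)$, for integers $0\le j<R$. Let $Q_i$ be the union of the teeth $\Pi_i(z,2R)$, for $z\in S_i\cap[0,3MR]$. Both combs lie in the slab $|x|\le4MR$, and $P_i$ has area at least $\Gamma=R^2/(10M^2)$.

Shift both $P_i$ and $Q_i$ to the right by $20MRi$, and let $P$ and $Q$ be the unions of the combs. For convenience, we translate $P$ instead of $Q$.

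If a pair $(x,y)\in[0,R)^2$ satisfies all the constraints, then $P+(x,y)\subseteq Q$. Conversely, suppose less than $\Gamma$ of the area of $P+(x,y)$ lies outside $Q$. Then $|x|\le10MR$, as otherwise the first or the last comb misses $Q$. So $P_i+(x,y)$ can meet no comb other than $Q_i$, and it must meet $Q_i$. This puts $\alpha_ix+\beta_iy$ within $\eta$ of $S_i$, for every $i$. Rounding $(x,y)$ therefore gives a satisfying assignment.

*Parameters.* To make each polygon simple, attach a horizontal strip of height $1$ under all of its teeth. This changes any overlap by $O(mMR)=o(\Gamma)$. The polygons have $n=2^{N/2+o(N)}$ vertices, and total area $V=O(mR^2)$. Clearing denominators gives integer coordinates of size $n^{O(1)}$.

Choose $\varepsilon=N^{-O(k)}$ so that $\varepsilon V\le\Gamma/2$. If the formula is satisfiable, a translation with overlap at least $\mu_{\max}-\varepsilon V$ reveals a satisfying assignment, which can be checked directly. Assuming without loss of generality that $\gamma\le1$, we would solve $k$-SAT in $2^{(1-\gamma/2)N+o(N)}$ time for every $k$. This contradicts SETH. ∎
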